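\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{mainresults}{12pt}{12pt}{\itshape}{}{\bfseries}{.}{\newline}
 {\thmname{#1}\thmnote{ --- #3}}
\theoremstyle{mainresults}
\newtheorem*{introA}{Theorem A}
\newtheorem*{introB}{Theorem B}
\newtheorem*{introC}{Theorem C}
\newtheorem*{introD}{Theorem D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
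\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Floquet growth and instability of elliptic\\
relative equilibria at every eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a growth law for the Floquet multipliers of elliptic relative
equilibria in the planar Newtonian $N$-body problem, with constants
independent of $N$, of the masses and of the eccentricity. For every
nondegenerate central configuration, with essential Hessian $R$, the logarithm
of the product of the moduli of the expanding multipliers is
$\tau(e)\tr\sqrt{R_+}$, where $\tau(e)$ is a complete elliptic integral. The
error is $O(N)$ times the sum of $\tau(e)$ and the logarithm of
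$\max\{N,\|R\|,\|R^{-1}\|\}$. The main step is a dimension-free resolvent
bound for the monodromy at one point outside the unit circle.

This extends Roberts' instability theorem for many equal masses from circular
motion to every eccentricity, for all central configurations that are not
exponentially close to degenerate. With comparable masses, at least $N-o(N)$
multipliers lie outside the unit circle. With arbitrary masses and a
polynomially conditioned Hessian, stability at a single eccentricity forces
half of the bodies to have relative mass at most $N^{-3+o(1)}$, the scale of
Maxwell's ring. Without any nondegeneracy assumption, a configuration of
comparable masses can be stable only on an exponentially small subset of each
compact eccentricity interval.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction and main results}

We estimate the Floquet multipliers of elliptic relative equilibria directly
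from the Hessian of the central configuration. No symmetry is assumed, and the
eccentricity is arbitrary. Because the constants do not depend on the number
of bodies, geometric information about a configuration yields instability of
the whole family of periodic orbits that it generates.

A planar central configuration gives one periodic solution for each
$e\in[0,1)$, in which the bodies describe similar Kepler ellipses. In the
known stable examples one body is much heavier than the others, and Moeckel
asked whether this is necessary \cite[Problem~15]{ACS12}. For circular motion,
Routh's criterion answers the question when $N=3$, and Hu and Wu answered it
when $N=4$ \cite{HW26b}. For large $N$, Roberts proved that no circular
relative equilibrium of $N\ge24306$ equal masses is spectrally stable
\cite{Rob99}. His proof reads the sum of the squares of the characteristic
exponents from the constant coefficient matrix. For $e>0$ the linearized
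equation is time-periodic, and this argument is not available.

At positive eccentricity much is known about particular families: the Lagrange
triangle \cite{HLS14,HW26d}, the Euler configurations \cite{ZL17,HPW26}, and
regular polygons with or without a central body \cite{HLO20,OW25}. For a
general configuration with essential Hessian $R$, instability is known when
$R>I$ \cite{HO16,IM25}, when $\det R<0$ \cite{HW26a}, and near $e=1$ under
nonvanishing conditions on connection coefficients \cite{HW26c}. Hu, Portaluri
and Wu determined the growth of the Morse index as $e\uparrow1$ for every
fixed configuration \cite[Theorem~D]{HPW26}. These results do not decide, for
example, whether a general minimizing configuration of many equal masses is
stable at a given eccentricity.

The index count of \cite{HPW26} measures the rotation produced by the negative
eigenvalues of $R$. Here we measure the expansion produced by its positive
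eigenvalues, and show that this expansion is realized by the multipliers.

\paragraph{The growth law.}
Let $N\ge3$, let $m_1\ge\dots\ge m_N>0$ have sum one, and put $d=2N-4$. After
the Meyer--Schmidt reduction \cite{MS05}, written as in
\cite[Section~2.1]{HO16}, the essential linearized equation in the true
anomaly $t$ is
\begin{equation}\label{eq:ode}
 y''+2Jy'=\frac{R}{q}\,y,\qquad q(t)=1+e\cos t,\qquad y\in\R^d .
\end{equation}
Here $J$ is an orthogonal complex structure and $R$ is symmetric; both are
defined in Section~\ref{sec:cc}. The configuration is \emph{nondegenerate} if
$R$ is invertible. Let $M_e$ be the $2\pi$-period map acting on $(y,y')$, and
let $\mu_1,\dots,\mu_{2d}$ be its eigenvalues, with multiplicity. Set
\[
 \Lambda(e)=\sum_{|\mu_j|>1}\log|\mu_j|,\qquad
 n_u(e)=\#\{j:|\mu_j|>1\}.
\]
The matrix $M_e$ is conjugate to a symplectic matrix, so $n_u(e)\le d$. The
orbit is \emph{spectrally stable} exactly when $n_u(e)=0$.

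Write $\lambda_1\ge\dots\ge\lambda_d$ for the eigenvalues of $R$, put
$h_j=\sqrt{\max\{\lambda_j,0\}}$, and define
\begin{equation}\label{eq:defs}
 \tau(e)=\int_0^{2\pi}\frac{dt}{\sqrt{1+e\cos t}},\qquad
 \kappa=\max\{N,\|R\|,\|R^{-1}\|\},\qquad
 \cE=1+\frac{\log\kappa}{\tau(e)} .
\end{equation}
We have $\tau(e)\ge2\pi$, so $\cE\le1+\log\kappa$ at every eccentricity.
Throughout, $C$ and $c$ denote positive \emph{absolute} constants, whose
values may change from line to line.

\begin{introA}[Growth of the Floquet multipliers]
For every nondegenerate planar central configuration and every $e\in[0,1)$,
the following hold.
\begin{enumerate}[label=(\roman*)]
\item The total expansion over one period satisfies
\[
 \Bigl|\Lambda(e)-\tau(e)\sum_{j=1}^dh_j\Bigr|
 \le CN\bigl(\tau(e)+\log\kappa\bigr).
\]
\item The number of expanding multipliers satisfies
\[
 \sum_{j>n_u(e)}h_j\le CN\cE .
\]
\end{enumerate}
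\end{introA}

Theorem~A is proved in Sections~\ref{sec:resolvent} and~\ref{sec:growth}. The
difficulty is the lower bound for $\Lambda$. A monodromy matrix of very large
norm can have all its eigenvalues on the unit circle, as happens in the narrow
stability intervals of Hill's equation. We exclude this by bounding
$(M_e-\mu)^{-1}$ by a fixed power of $\kappa/(1-e)$ at one real point $\mu>1$
(Theorem~\ref{thm:resolvent}). The bound depends on the Kepler form of $q$.

\begin{remark}[Relation to the periodic splitting]
Hu and Wu found that the periodic problem for \eqref{eq:ode} splits into a
constant mode and two Hardy spaces, and that the conserved current has
opposite signs on the two Hardy kernels. They deduced that the multiplier $1$
is semisimple when $R$ is invertible \cite[Theorem~A]{HW26a}.
Lemma~\ref{lem:split} is their splitting in different coordinates. What is new
here is the quantitative estimate off the unit circle, uniform in the
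dimension, and its use to control the moduli of the multipliers.
\end{remark}

\paragraph{Instability for comparable masses.}
The equations of a central configuration confine most of the mass to a small
region. Many comparable bodies must therefore have close neighbors, and these
produce large eigenvalues of $R$.

\begin{introB}[Instability at every eccentricity]
\leavevmode\vspace{-\baselineskip}
\begin{enumerate}[label=(\roman*)]
\item For every nondegenerate planar central configuration, every
$e\in[0,1)$ and every integer $k$ with $1\le k\le N-n_u(e)$,
\[
 m_{n_u(e)+k}\le\frac{C\,\cE\,N\log N}{k^{9/4}} .
\]
\item For each $\Gamma\ge1$ there is $N_0(\Gamma)$ with the following
property. If $N\ge N_0(\Gamma)$ and $m_1\le\Gamma m_N$, then every planar
central configuration with
\begin{equation}\label{eq:nondeg}
 \|R^{-1}\|\le\exp\bigl(N^{1/5}\bigr)
\end{equation}
is spectrally unstable for every $e\in[0,1)$. More precisely,
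\[
 n_u(e)\ge N-C(\Gamma\log N)^{4/9}N^{44/45},\qquad
 \Lambda(e)=(1+o(1))\,\tau(e)\sum_{j=1}^dh_j
 \ge\frac{c\,\tau(e)N^{5/4}}{\Gamma\log N},
\]
where $o(1)\to0$ as $N\to\infty$ with $\Gamma$ fixed, uniformly in the masses,
the configuration and $e$.
\end{enumerate}
\end{introB}

This is proved in Section~\ref{sec:comparable}. For comparison, a collinear
configuration has exactly $N-2$ expanding multipliers at $e=0$.

\paragraph{The masses of a stable configuration.}
Maxwell's ring, with one central body and $N-1\ge7$ equal satellites, is
stable at $e=0$ up to a satellite mass of order $N^{-3}$ \cite{Rob00}. The
same exponent bounds the median mass for arbitrary shapes and eccentricities.

\begin{introC}[Maxwell's exponent at every eccentricity]
For each $\eta>0$ there is $C_\eta$ such that, if a nondegenerate planar
central configuration is spectrally stable at some $e\in[0,1)$, then
\[
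 m_{\lceil N/2\rceil}\le(2\cE)^{C_\eta}N^{-3+\eta}.
\]
In particular, $m_{\lceil N/2\rceil}\le N^{-3+o(1)}$ along any sequence of
spectrally stable elliptic relative equilibria with $N\to\infty$ and
$\log\kappa=N^{o(1)}$.
\end{introC}

The proof, in Section~\ref{sec:maxwell}, shows that bodies in a weak tidal
field are nearly aligned at all but a few scales.

\paragraph{Degenerate configurations.}
The last theorem makes no assumption on $R^{-1}$. Write $\spr$ for spectral
radius and $|\cdot|$ for Lebesgue measure.

\begin{introD}[The exceptional eccentricities]
For every planar central configuration and every $0<\delta<1$, the following
hold.
\begin{enumerate}[label=(\roman*)]
\item One has $\log\spr M_e\le\tau(e)h_1+\log\frac8{1-e^2}$ for all
$e\in[0,1)$, and for every $T>0$,
\[
 \bigl|\{e\in[0,1-\delta]:\log\spr M_e\le\tau(e)h_1-T\}\bigr|
 \le11\exp\Bigl(-\frac{c\,\delta T}{\log N}\Bigr).
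\]
\item The spectrally stable eccentricities satisfy
\[
 \bigl|\{e\in[0,1-\delta]:n_u(e)=0\}\bigr|
 \le11\exp\Bigl(-\frac{c\,\delta}{m_1^{1/4}\log^2N}\Bigr).
\]
\end{enumerate}
\end{introD}

\begin{remark}[What is not proved]
For many comparable masses, Theorems~B and~D leave one case undecided: $R$ has
an eigenvalue of modulus below $\exp(-N^{1/5})$, and at the same time $e$ lies
in the small exceptional set of that configuration. We do not know whether
this case occurs. Theorem~C shows that a stable system has very unequal
masses, but it does not produce a single dominant body, so it does not settle
Moeckel's question. We have not computed $N_0(\Gamma)$.
\end{remark}

\paragraph{Organization of the paper.}
Section~\ref{sec:cc} fixes the normalization. Section~\ref{sec:resolvent}
proves the resolvent bound, and Section~\ref{sec:growth} combines it with an
estimate of volume growth to give Theorem~A. Sections~\ref{sec:comparable}
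and~\ref{sec:maxwell} contain the geometric estimates behind Theorems~B
and~C. Section~\ref{sec:complex} proves Theorem~D by continuation to complex
eccentricity.

\section{Central configurations and the essential Hessian}\label{sec:cc}

\paragraph{Notation.}
Let $a=(a_1,\dots,a_N)\in(\R^2)^N$ be a central configuration, and put
$r_{ij}=|a_i-a_j|$ and $n_{ij}=(a_i-a_j)/r_{ij}$. We choose the origin and the
unit of length so that
\begin{equation}\label{eq:cc}
 a_i=\sum_{j\ne i}m_j\frac{a_i-a_j}{r_{ij}^3},\qquad i=1,\dots,N.
\end{equation}
Then $\sum m_ia_i=0$. Give $(\R^2)^N$ the inner product
$\sum m_i\,y_i\cdot z_i$, and let $J$ rotate each factor by $\pi/2$. Define
symmetric operators $D$ and $A$ by
\begin{align*}
 \ip{Dy}{y}&=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}
   \bigl(3|n_{ij}\cdot(y_i-y_j)|^2-|y_i-y_j|^2\bigr),\\
 \ip{Ay}{y}&=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}|y_i-y_j|^2 .
\end{align*}
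Thus $D$ is the Hessian of the Newtonian potential, and
\begin{equation}\label{eq:DA}
 D+J^{-1}DJ=A .
\end{equation}
The operator $D$ vanishes on translations, and \eqref{eq:cc} gives $Da=2a$ and
$DJa=-Ja$. The essential space $W$ is the orthogonal complement of these four
directions. It is invariant under $J$ and $D$, and
\[
 R=(I+D)|_W .
\]
We identify $W$ with $\R^d$ by an orthonormal basis and complexify when
needed. Matrix norms are operator norms, except for the Hilbert--Schmidt norm
$\|\cdot\|_{\rm HS}$.

Let $x_i$ be the coordinate of $a_i$ along a fixed unit vector, and let $s$ be
different from every $x_i$. Multiply \eqref{eq:cc} by $m_i$ and sum over
$x_i>s$. The internal forces cancel, and $r_{ij}\ge|x_i-x_j|$ gives
\begin{equation}\label{eq:cut}
 \sum_{x_i>s}m_ix_i\le\sum_{x_i>s>x_j}\frac{m_im_j}{(x_i-x_j)^2}.
\end{equation}

\begin{lemma}\label{lem:basic}
One has $A\ge N^{-3}I$ on $W$, and $1\le\|R\|=h_1^2\le3(N/m_N)^6$.
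\end{lemma}
\begin{proof}
Let $s$ lie in a gap of length $g$ between consecutive values of the $x_i$,
and let $w$ be the mass above $s$. Since the center of mass is zero, the left
side of \eqref{eq:cut} equals
$\sum_{x_i>s>x_j}m_im_j(x_i-x_j)\ge w(1-w)g$. The right side is at most
$w(1-w)g^{-2}$. Hence $g\le1$, and the configuration has diameter at most $N$.
For $y\in W$ we have $\sum_{i<j}m_im_j|y_i-y_j|^2=\|y\|^2$, which gives the
bound for $A$.

By \eqref{eq:DA}, $R+J^{-1}RJ\ge2I$. Thus $\lambda_1+\lambda_d\ge2$, and
$\|R\|=\lambda_1\ge1$. Finally, \eqref{eq:cc} gives
$\sum_{i<j}m_im_j/r_{ij}=\sum m_i|a_i|^2\le N^2$, so $r_{ij}\ge(m_N/N)^2$. The
upper bound follows from $|\ip{Dy}{y}|\le2\ip{Ay}{y}$.
\end{proof}

We will also use the inequalities
\begin{equation}\label{eq:tau}
 \tau(e)\ge2\pi,\qquad \tau(e)\ge\log\frac1{1-e}.
\end{equation}
The first is Jensen's inequality. The second follows by integrating
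$q(\pi\pm u)^{-1/2}\ge(\sqrt{1-e}+u)^{-1}$ over $0\le u\le1$.

\section{A resolvent bound for the monodromy}\label{sec:resolvent}

In this section $R$ is invertible and $\Theta=\kappa/(1-e)$. We write
$\alpha\lesssim\beta$ for $\alpha\le\Theta^C\beta$, with $C$ absolute. Since
$\Theta\ge3$, this notation also absorbs absolute factors.

\begin{theorem}\label{thm:resolvent}
There is $\mu\in(1,2]$ such that $M_e-\mu$ is invertible and
$\|(M_e-\mu)^{-1}\|\lesssim1$.
\end{theorem}

The proof uses an exponential weight, as in the method of Combes and Thomas
\cite{CT73}. The exponent is proportional to physical time. With this choice,
the first-order effect of the weight is diagonal in the Fourier basis of the
true anomaly.

\subsection{The periodic splitting}

Let $\cH=L^2(\R/2\pi\Z;\C^d)$, with measure $dt/2\pi$. Let $\cH_+$ and $\cH_-$
be the subspaces with Fourier frequencies $n\ge1$ and $n\le-1$. Put
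\[
 P=-\ii(\partial_t+J),\qquad
 \cL=-\partial_t^2-2J\partial_t+\frac Rq=P^2-1+\frac Rq .
\]
At frequency $n$, the operator $P$ acts as the Hermitian matrix $n-\ii J$,
whose eigenvalues are $n\pm1$. Therefore
\begin{equation}\label{eq:P}
 \operatorname{spec}P\subset\Z,\qquad \pm P\ge0\ \text{on }\cH_\pm,\qquad
 \ker P=\{\exp(-Jt)\xi:\xi\in\C^d\}.
\end{equation}
The operator $\cT=q\cL q$ is self-adjoint on the periodic Sobolev space $H^2$.
From $qP^2q=Pq^2P-qq''$ and $q''=1-q$ we obtain
\begin{equation}\label{eq:T}
 \cT=Pq^2P+qD,\qquad D=R-I .
\end{equation}

\begin{lemma}\label{lem:split}
Every $x\in H^2$ can be written as
\[
 x=x_++x_-+\frac{\zeta}{q},\qquad x_\pm\in\cH_\pm\cap H^2,\quad\zeta\in\C^d,
\]
with $|\zeta|+\|x_+\|+\|x_-\|\lesssim\|x\|$. For every $\zeta'\in\C^d$,
\[
 \ip{\cT x}{\zeta'/q}=(1-e^2)^{-1/2}\ip{R\zeta}{\zeta'},\qquad
 \ip{\cT x}{x_\pm}=\ip{\cT x_\pm}{x_\pm}\in\R .
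\]
\end{lemma}
\begin{proof}
The mean of $1/q$ is $(1-e^2)^{-1/2}$. Take $\zeta$ to be $\sqrt{1-e^2}$ times
the mean of $x$. Then $x-\zeta/q$ has mean zero, which gives the
decomposition and its bound.

We have $\cT(\zeta'/q)=q\cL\zeta'=R\zeta'$, a constant. This proves the first
identity, and shows that $\cT(\zeta/q)$ is orthogonal to $\cH_\pm$.
Multiplication by $q$ changes frequencies by at most one, so $qx_+$ has
frequencies $n\ge0$. The operator $\partial_t^2+2J\partial_t$ removes its
constant term. Hence
\[
 \cT x_+=-q(\partial_t^2+2J\partial_t)(qx_+)+Rqx_+
\]
has frequencies $n\ge0$, and $\ip{\cT x_+}{x_-}=0$. The second identity
follows by self-adjointness.
\end{proof}

\subsection{The weighted estimate}

Let $\phi(t)=\int_0^tq^{-2}$. Conjugation by $\exp(\varepsilon\phi)$ replaces
$P$ with $P-\ii\varepsilon q^{-2}$. By \eqref{eq:T},
\begin{equation}\label{eq:Teps}
 \cT_\varepsilon:=\exp(-\varepsilon\phi)\,\cT\exp(\varepsilon\phi)
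 =\cT-2\ii\varepsilon P-\varepsilon^2q^{-2}.
\end{equation}
We regard this differential expression as an operator on periodic functions.

\begin{proposition}\label{prop:weighted}
There is an absolute constant $C_1$ such that
$\|\cT_\varepsilon x\|\ge\varepsilon^2\|x\|$ for all $x\in H^2$ and
$0<\varepsilon\le\Theta^{-C_1}$.
\end{proposition}
\begin{proof}
Suppose that $0<\varepsilon\le1$, $\|x\|=1$ and
$\|\cT_\varepsilon x\|\le\varepsilon^2$. It suffices to prove
$1\lesssim\sqrt\varepsilon$. By \eqref{eq:Teps},
\begin{equation}\label{eq:quasi}
 \cT x-2\ii\varepsilon Px=f,\qquad\|f\|\lesssim\varepsilon^2 .
\end{equation}
Decompose $x$ as in Lemma~\ref{lem:split}.

\smallskip\noindent\emph{Step 1: the constant mode.}
Pair \eqref{eq:quasi} with $\zeta'/q$. Since
$\|P(\zeta'/q)\|\lesssim|\zeta'|$, we get $|R\zeta|\lesssim\varepsilon$. Hence
$|\zeta|\lesssim\varepsilon$. This is the only use of $R^{-1}$.

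\smallskip\noindent\emph{Step 2: the two Hardy components.}
Pair \eqref{eq:quasi} with $x_\pm$ and take imaginary parts. The term
containing $\cT$ is real, and $P$ preserves $\cH_\pm$. Therefore
\[
 2\varepsilon|\ip{Px_\pm}{x_\pm}|
 \le\bigl(\|f\|+2\varepsilon\|P(\zeta/q)\|\bigr)\|x_\pm\|
 \lesssim\varepsilon^2 .
\]
By \eqref{eq:P}, $|\ip{Px_\pm}{x_\pm}|$ is at least the squared distance from
$x_\pm$ to $\ker P$. If $x_0=\exp(-Jt)\xi$ is the orthogonal projection of $x$
onto $\ker P$, it follows that
\begin{equation}\label{eq:close}
 \|x-x_0\|\lesssim\sqrt\varepsilon .
\end{equation}

\smallskip\noindent\emph{Step 3: the kernel of $P$.}
Pair \eqref{eq:quasi} with $x_0$. Since $Px_0=0$, formula \eqref{eq:T} gives
$\ip{x}{qDx_0}=\ip{f}{x_0}$. Together with \eqref{eq:close}, this yields
$|\ip{qDx_0}{x_0}|\lesssim\sqrt\varepsilon$.

Now $x_0(t)=\cos t\,\xi-\sin t\,J\xi$. By \eqref{eq:DA}, the scalar function
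$\ip{Dx_0(t)}{x_0(t)}_{\C^d}$ is $\frac12\ip{A\xi}{\xi}$ plus a linear
combination of $\cos2t$ and $\sin2t$. These two functions are orthogonal to
$q$. Lemma~\ref{lem:basic} thus gives
\[
 \ip{qDx_0}{x_0}=\tfrac12\ip{A\xi}{\xi}\ge\tfrac12N^{-3}\|x_0\|^2 .
\]
Since $N\le\Theta$, we conclude that
$1=\|x_0\|^2+\|x-x_0\|^2\lesssim\sqrt\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolvent}]
Take $\varepsilon=\Theta^{-C_1}$ and $\mu=\exp(\varepsilon\phi(2\pi))$. Since
$\phi(2\pi)\le2\pi\Theta^2$, we may enlarge $C_1$ so that $\mu\le2$. Let $y$
solve \eqref{eq:ode} with initial data $Y$, and put $Z=(M_e-\mu)Y$. Let $p$ be
the cubic polynomial with $(p,p')(0)=0$ and $(p,p')(2\pi)=Z$. Its $C^2$ norm
on $[0,2\pi]$ is at most $C|Z|$.

The Cauchy data of $y-p$ at $2\pi$ are $\mu$ times those at $0$. The same
holds for the scalar function $q\exp(\varepsilon\phi)$. Consequently
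\[
 x=q^{-1}\exp(-\varepsilon\phi)(y-p)
\]
belongs to the periodic space $H^2$, and
$\cT_\varepsilon x=-q\exp(-\varepsilon\phi)\cL p$.
Proposition~\ref{prop:weighted} gives $\|x\|\lesssim|Z|$, and hence
$\|y\|_{L^2(0,2\pi)}\lesssim|Z|$.

The function $w=\exp(Jt)y$ satisfies $w''=\exp(Jt)(R/q-1)y$. The trace
inequality on $[0,2\pi]$ holds componentwise, so its constant is independent
of $d$. It gives
\[
 |Y|\le C\bigl(\|w\|_{L^2}+\|w''\|_{L^2}\bigr)\lesssim|Z|=|(M_e-\mu)Y|.
 \qedhere
\]
\end{proof}

\section{Volume growth and the Floquet multipliers}\label{sec:growth}

We first estimate the singular values of $M_e$, through the norms of its
exterior powers. This step does not require invertibility of $R$.
Theorem~\ref{thm:resolvent} will then transfer the estimate to the
eigenvalues. Write $\tau=\tau(e)$.

\begin{proposition}\label{prop:volume}
For $0\le e<1$ and $1\le k\le d$,
\[
 \Bigl|\log\|\ext kM_e\|-\tau\sum_{j=1}^kh_j\Bigr|
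 \le Ck\bigl(\tau+\log\|R\|\bigr).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: Liouville coordinates.}
Put $ds=q^{-1/2}dt$ and $y=q^{1/4}z$, so that one period is $0\le s\le\tau$.
A dot denotes $d/ds$. Using $q''=1-q$ and $(q')^2=2q-q^2-(1-e^2)$, equation
\eqref{eq:ode} becomes
\[
 \ddot z=\widehat Rz+\bigl(v-\tfrac12q'J\bigr)z-2\sqrt q\,J\dot z,\qquad
 \widehat R=R+\tfrac18I,\quad v=\frac q{16}-\frac{3(1-e^2)}{16q}.
\]
Define $S=\max\{1,|\widehat R|^{1/2}\}$ by functional calculus. The vector
$Z=(Sz,\dot z)\in\R^{2d}$ satisfies
\begin{equation}\label{eq:first}
 \dot Z=F(s)Z,\qquad F=G+B(s),\qquad
 G=\begin{pmatrix}0&S\\ \widehat RS^{-1}&0\end{pmatrix}.
\end{equation}
Since $|q'|\le\sqrt{2q}$, we have $\|B\|\le C(\sqrt q+(1-e^2)/q)\le C$.
Moreover,
\[
 \int_0^\tau\sqrt q\,ds=2\pi,\qquad
 \int_0^\tau\frac{1-e^2}{q}\,ds
 \le\frac{1-e^2}{\sqrt{1-e}}\int_0^{2\pi}\frac{dt}q=2\pi\sqrt{1+e}.
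\]
Thus, uniformly in $e$,
\begin{equation}\label{eq:B}
 \sup_s\|B(s)\|\le C,\qquad\int_0^\tau\|B(s)\|^2ds\le C .
\end{equation}
At both ends of the period,
$Z=((1+e)^{-1/4}Sy,\,(1+e)^{1/4}y')$. This change of coordinates has condition
number at most $C\|R\|^{1/2}$. It is therefore enough to prove the estimate,
with error $Ck\tau$, for the period map of \eqref{eq:first}.

\smallskip\noindent\emph{Step 2: the upper bound.}
Let $X=(G+G^T)/2$. An eigenvector of $\widehat R$ with eigenvalue $r$ gives a
two-dimensional block of $G$. On this block $X$ has eigenvalues $\pm\chi(r)$,
where
\[
 \chi(r)=\begin{cases}\sqrt r,&r\ge1,\\ (1+r)/2,&|r|\le1,\\ 0,&r\le-1.\end{cases}
\]
The function $\chi$ is nondecreasing, and $|\chi(\lambda_j+1/8)-h_j|\le1$.

Transport a $k$-plane by \eqref{eq:first}. Let $\Pi(s)$ be the orthogonal
projection onto it, $\Pi^\perp=I-\Pi$, and $\mathcal V(s)$ the factor by which
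its volume has been multiplied. Then
\begin{equation}\label{eq:plane}
 \frac d{ds}\log\mathcal V=\tr(\Pi X)+\tr(\Pi B),\qquad
 \dot\Pi=\Pi^\perp F\Pi+\Pi F^T\Pi^\perp .
\end{equation}
The trace $\tr(\Pi X)$ is at most the sum of the $k$ largest eigenvalues of
$X$. Hence $\log\mathcal V(\tau)\le\tau\sum_{j\le k}h_j+Ck\tau$. The norm of
the $k$th exterior power is the largest value of $\mathcal V(\tau)$, so this
is the upper bound.

\smallskip\noindent\emph{Step 3: the lower bound.}
We show that a plane which starts in the most expanding directions cannot lose
much of its expansion rate. Put $K=\psi(X)$, where
$\psi(x)=\sgn(x)\max\{|x|-1,0\}$. Then $\|X-K\|\le1$. On each block either
$G=X$ or $K=0$, so $K$ commutes with the skew-symmetric matrix $G-X$. This
skew part contributes $[G-X,\Pi]$ to $\dot\Pi$, and therefore nothing to the
derivative of $\tr(\Pi K)$. By \eqref{eq:plane},
\[
 \frac d{ds}\tr(\Pi K)
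 =2\tr(\Pi K\Pi^\perp X\Pi)+2\tr(\Pi K\Pi^\perp B\Pi).
\]
Use an orthonormal eigenbasis of $X$, with eigenvalues $x_\alpha$. The
function $\psi$ is nondecreasing and $1$-Lipschitz, so
\begin{align*}
 2\tr(\Pi K\Pi^\perp X\Pi)
 &=\sum_{\alpha,\beta}\Pi_{\alpha\beta}^2
   \bigl(\psi(x_\alpha)-\psi(x_\beta)\bigr)(x_\alpha-x_\beta)\\
 &\ge\sum_{\alpha,\beta}\Pi_{\alpha\beta}^2
   \bigl(\psi(x_\alpha)-\psi(x_\beta)\bigr)^2
 =2\|\Pi^\perp K\Pi\|_{\rm HS}^2 .
\end{align*}
The term containing $B$ is at least
$-2\sqrt k\,\|B\|\,\|\Pi^\perp K\Pi\|_{\rm HS}$. Completing the square gives
\[
 \frac d{ds}\tr(\Pi K)\ge-\frac k2\|B(s)\|^2 .
\]
Start from the plane spanned by eigenvectors for the $k$ largest eigenvalues
of $X$. By \eqref{eq:B},
\[
 \tr(\Pi(s)X)\ge\tr(\Pi(s)K)-k\ge\sum_{j\le k}h_j-Ck
 \qquad(0\le s\le\tau).
\]
Integrating the first identity of \eqref{eq:plane} finishes the proof.
\end{proof}

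\begin{proof}[Proof of Theorem~A]
Write $M=M_e$ and $u=n_u(e)$. The product of the $u$ expanding multipliers is
an eigenvalue of $\ext uM$. Proposition~\ref{prop:volume} gives
\begin{equation}\label{eq:upper}
 \Lambda(e)\le\tau\sum_{j\le u}h_j+CN(\tau+\log\kappa),
\end{equation}
and this is trivially true if $u=0$.

Take $\mu$ from Theorem~\ref{thm:resolvent} and put
$\varrho=\|(M-\mu)^{-1}\|$. For every vector $Y$,
\[
 |Y|\le\varrho\,|(M-\mu)Y|,\qquad|MY|\le(1+2\varrho)\,|(M-\mu)Y| .
\]
Thus $I+M^TM\le(1+3\varrho)^2(M-\mu)^T(M-\mu)$. Take determinants, and use
$|\mu_j-\mu|\le3\max\{1,|\mu_j|\}$:
\[
 \|\ext dM\|\le\det(I+M^TM)^{1/2}
 \le(1+3\varrho)^{2d}|\det(M-\mu)|
 \le(3+9\varrho)^{2d}\exp\Lambda(e).
\]
By Theorem~\ref{thm:resolvent} and \eqref{eq:tau},
$\log(3+9\varrho)\le C(\tau+\log\kappa)$. Proposition~\ref{prop:volume} with
$k=d$ now gives
\begin{equation}\label{eq:lower}
 \Lambda(e)\ge\tau\sum_{j\le d}h_j-CN(\tau+\log\kappa).
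\end{equation}
Part~(i) follows from \eqref{eq:upper} and \eqref{eq:lower}. Subtracting these
inequalities and dividing by $\tau$ gives (ii).
\end{proof}

\section{Hessian eigenvalues and comparable masses}\label{sec:comparable}

To apply Theorem~A we need lower bounds for many of the $h_j$, valid for all
central configurations. We first bound the size of the configuration.

\begin{lemma}\label{lem:size}
For every $\rho>0$, the total mass outside the square $[-\rho,\rho]^2$ is at
most $C\rho^{-3}\log^2N$.
\end{lemma}
\begin{proof}
If $x_i>s>x_j$, then $(x_i-x_j)^2\ge|x_i-s|\,|x_j-s|$. For $s>0$,
\eqref{eq:cut} therefore implies
\[
 s\sum_{x_i>s}m_i\le\Bigl(\sum_i\frac{m_i}{|x_i-s|}\Bigr)^2 .
\]
Let $E$ be the set of $s\in[\rho/2,\rho]$ at distance at least $\rho/(8N)$
from every $x_i$. Then $|E|\ge\rho/4$, and
$\int_E|x_i-s|^{-1}ds\le2\log(1+2N)$ for each $i$. Hence some $s\in E$
satisfies $\sum m_i/|x_i-s|\le8\rho^{-1}\log(1+2N)$. This bounds the mass in
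$\{x_i>\rho\}$ by $C\rho^{-3}\log^2N$. Apply this bound in the four coordinate
directions.
\end{proof}

For scalar vectors $\xi\in\C^N$, put
\[
 \mathfrak a[\xi]=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}|\xi_i-\xi_j|^2,\qquad
 \|\xi\|^2=\sum_im_i|\xi_i|^2 .
\]

\begin{lemma}\label{lem:minmax}
If $T>4$ and $\mathfrak a[\xi]\ge T\|\xi\|^2$ on a subspace of dimension
$p\ge1$, then $p\le d$ and $h_p\ge\sqrt{T/2}$.
\end{lemma}
\begin{proof}
Set $y_i=\xi_i(1,\ii)/\sqrt2\in\C^2$. Then $\|y\|=\|\xi\|$ and
$\ip{Dy}{y}=\frac12\mathfrak a[\xi]$. By the min--max principle, $D$ has at
least $p$ eigenvalues that are at least $T/2$. Its eigenvalues on $W^\perp$
are $0,0,2,-1$, so these $p$ eigenvalues belong to $D|_W$.
\end{proof}

\begin{proposition}\label{prop:packing}
If $p\ge1$, $k\ge2$ and $p+k\le N$, then
\[
 h_p+2\ge\frac{c\,m_{p+k}\,k^{5/4}}{\log N}.
\]
\end{proposition}
\begin{proof}
Put $m=m_{p+k}$ and consider the $p+k$ heaviest bodies. By
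Lemma~\ref{lem:size}, for $\rho^3=C\log^2N/(km)$ at most $k/2$ of them lie
outside $[-\rho,\rho]^2$. Partition this square into
$\lfloor\sqrt{k/2}\rfloor^2$ equal square cells. Their diameter $\ell$ is at
most $C\rho/\sqrt k$.

Take the vectors $\xi$ supported on the selected bodies inside the square
whose mass-weighted mean in each cell is zero. They form a space of dimension
at least $p+k-k/2-k/2=p$. If $I$ is the set of selected bodies in one cell,
then
\[
 \sum_{i<j,\ i,j\in I}m_im_j|\xi_i-\xi_j|^2
 =\Bigl(\sum_{i\in I}m_i\Bigr)\sum_{i\in I}m_i|\xi_i|^2
 \ge m\sum_{i\in I}m_i|\xi_i|^2 .
\]
Thus $\mathfrak a[\xi]\ge T\|\xi\|^2$ with
$T=m\ell^{-3}\ge c\,m^2k^{5/2}/\log^2N$. Finally, $h_p+2\ge\sqrt{T/2}$. This
is Lemma~\ref{lem:minmax} if $T>4$, and is trivial otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Part~(i) is trivial for $k\le2$. For $k\ge3$, put
$p=n_u(e)+\lfloor k/2\rfloor$. Theorem~A(ii) gives
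$\lfloor k/2\rfloor(h_p+2)\le CN\cE$. Proposition~\ref{prop:packing}, with
$\lceil k/2\rceil$ in place of $k$, now proves (i).

In (ii) we have $m_N\ge1/(\Gamma N)$. By Lemma~\ref{lem:basic} and
\eqref{eq:nondeg}, $\kappa\le\exp(N^{1/5})$ for large $N$, so
$\cE\le2N^{1/5}$. If $n_u(e)<N$, part~(i) with $k=N-n_u(e)$ gives
\[
 (N-n_u(e))^{9/4}\le C\,\Gamma N^{11/5}\log N .
\]
This is the stated bound for $n_u(e)$, and it is positive for large $N$.
Proposition~\ref{prop:packing} with $p=\lfloor N/2\rfloor$ and $k=N-p$ shows
that $\sum h_j\ge cN^{5/4}/(\Gamma\log N)$ for large $N$. The error in
Theorem~A(i) is at most $C\tau N^{6/5}$. Its ratio to the main term is
$O(\Gamma N^{-1/20}\log N)$.
\end{proof}

\section{Weak tides and Maxwell's exponent}\label{sec:maxwell}

Define the \emph{tide} at body $i$ by
\[
 \theta_i=\sum_{j\ne i}\frac{m_j}{r_{ij}^3}.
\]
Theorem~A will imply that most bodies of a stable configuration have a weak
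tide. A packing argument in the plane would then allow about $m^{-2/3}$ such
bodies of mass $m$. The equilibrium equations reduce this number to almost
$m^{-1/3}$.

\begin{lemma}\label{lem:tide}
For $T>8$, the number of bodies with $\theta_i>T$ is at most
$6T^{-1/2}\sum_jh_j$.
\end{lemma}
\begin{proof}
Suppose there are $n\ge1$ such bodies. On the vectors supported on them,
compare $\mathfrak a$ with $\mathfrak d[\xi]=\sum m_i\theta_i|\xi_i|^2$. We
have $0\le\mathfrak a\le2\mathfrak d$, and $\mathfrak d$ is the diagonal part
of $\mathfrak a$. The $n$ eigenvalues of $\mathfrak a$ relative to
$\mathfrak d$ therefore lie in $[0,2]$ and have mean one. At least
$p=\lceil n/3\rceil$ of them are at least $1/2$. Lemma~\ref{lem:minmax}, with
$T/2$ in place of $T$, gives $h_p\ge\sqrt T/2$. Hence
$\sum h_j\ge n\sqrt T/6$.
\end{proof}

The next proof follows a principle familiar from the work of Bishop and Jones
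\cite{BJ94}: a set that is flat at most scales around each of its points is
essentially one-dimensional. We need only an elementary counting version,
which we prove directly.

\begin{proposition}\label{prop:flat}
For each $0<\eta\le1$ there is $C_\eta$ with the following property. In every
planar central configuration, for $T\ge2$ and $0<m\le1$,
\[
 \#\{i:m_i\ge m,\ \theta_i\le T\}\le T^{C_\eta}m^{-1/3-\eta}.
\]
\end{proposition}
\begin{proof}
Call this set of bodies $\mathcal S$. By \eqref{eq:cc} and H\"older's
inequality, $|a_i|\le\sum_{j\ne i}m_jr_{ij}^{-2}\le T^{2/3}$ for
$i\in\mathcal S$. Distinct bodies of $\mathcal S$ are at distance at least
$(m/T)^{1/3}$.

Fix an integer $b\ge4$, to be chosen later, and put $\ell_n=2Tb^{-n}$ for
$n\in\Z$. For $n\ge0$, partition $[-T,T)^2$ into half-open squares of side
$\ell_n$, the squares of level $n$. For $i\in\mathcal S$ define
\[
 \sigma_i(n)=2+\sum_{r_{ij}>10\ell_n}\frac{m_j}{r_{ij}^3},\qquad
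 \beta_i(n)=\sum_{j\ne i}\frac{m_j}{r_{ij}^3}
   \min\Bigl\{\frac{r_{ij}}{\ell_n},\frac{\ell_n}{r_{ij}}\Bigr\}.
\]
Say that $n$ is \emph{good} for $i$ if $\beta_i(n)\le\sigma_i(n)/b$, and
\emph{bad} otherwise.

\smallskip\noindent\emph{Step 1: each body has at most $Cb^2\log T$ bad levels.}
Omit the subscript $i$. The sequence $\sigma$ is nondecreasing and takes
values in $[2,2+T]$. The numbers $\gamma_p=\log_2(\sigma(p)/\sigma(p-1))$ are
thus nonnegative, with sum at most $\log_2T$. Let $0<\delta\le1$. By the
Hardy--Littlewood maximal inequality on $\Z$, all but at most
$C\delta^{-1}\log T$ integers $n$ satisfy
\[
 \sum_{|p-n|\le l}\gamma_p\le\delta(l+1)\qquad\text{for every integer }l\ge0 .
\]
For such an $n$, and $l=|p-n|$,
\[
 \sigma(p)-\sigma(p-1)\le\sigma(p)\gamma_p\le2^{l+1}\delta(l+1)\,\sigma(n).
\]
Group the terms of $\beta(n)$ by the shells
$10\ell_p<r_{ij}\le10\ell_{p-1}$. Since $b\ge4$,
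\[
 \beta(n)\le10b\sum_pb^{-|p-n|}\bigl(\sigma(p)-\sigma(p-1)\bigr)
 \le Cb\,\delta\,\sigma(n).
\]
With $\delta=cb^{-2}$, every such $n$ is good.

\smallskip\noindent\emph{Step 2: alignment at a good level.}
Fix a square of level $n$, and write $\ell=\ell_n$. Consider the bodies of
$\mathcal S$ in it for which $n$ is good. We claim that they lie in at most
$C_0b$ of its $b^2$ subsquares of level $n+1$, where $C_0\ge1$ is absolute.

Choose one of them, $i$, with the largest value of $\sigma_i(n)$, and let $i'$
be any other. Put
\[
 \Phi(x)=x-\sum_{r_{ij}>10\ell}m_j\frac{x-a_j}{|x-a_j|^3},\qquad
 Q=\Phi'(a_i).
\]
The matrix $Q$ is symmetric. Its trace is $\sigma_i(n)$, because the planar
divergence of $x/|x|^3$ is $-|x|^{-3}$. Since $r_{ii'}\le2\ell$, equation
\eqref{eq:cc} gives
\[
 |\Phi(a_i)|\le\sum_{0<r_{ij}\le10\ell}\frac{m_j}{r_{ij}^2}
 \le C\ell\beta_i(n),\qquad
 |\Phi(a_{i'})|\le\sum_{0<r_{i'j}\le12\ell}\frac{m_j}{r_{i'j}^2}
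 \le C\ell\beta_{i'}(n).
\]
Taylor's formula gives
\[
 |\Phi(a_{i'})-\Phi(a_i)-Q(a_{i'}-a_i)|
 \le C\ell^2\sum_{r_{ij}>10\ell}\frac{m_j}{r_{ij}^4}\le C\ell\beta_i(n).
\]
It follows that $|Q(a_{i'}-a_i)|\le C\ell\sigma_i(n)/b$. Since $Q$ has an
eigenvalue at least $\sigma_i(n)/2$, all the points $a_{i'}$ lie in one strip
of width $C\ell/b$. This proves the claim.

\smallskip\noindent\emph{Step 3: counting.}
Let $\nu\ge1$ be the least integer with $2\ell_\nu<(m/T)^{1/3}$. A square of
level $\nu$ contains at most one body of $\mathcal S$, and
$b^\nu\le4bT^{4/3}m^{-1/3}$. Sort the bodies by their set $I$ of bad levels in
$\{0,\dots,\nu-1\}$. There are at most $2^\nu$ such sets. By Step~2, the
bodies with a given set $I$ occupy at most $(C_0b)^{\nu-\#I}b^{2\#I}$ squares
of level $\nu$. By Step~1,
\[
 \#\mathcal S\le(2C_0b)^\nu\,b^{Cb^2\log T}.
\]
Choose $b$ so that $2C_0\le b^{3\eta}$. The right side is then at most
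$(b^\nu)^{1+3\eta}T^{Cb^2\log b}$. Since $T\ge2$, factors depending only on
$\eta$ can be absorbed in the exponent of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
If $n_u(e)=0$, Theorem~A(ii) gives $\sum h_j\le CN\cE$. By
Lemma~\ref{lem:tide}, for $T=C\cE^2$ with $C$ large, at most $N/4$ bodies have
tide greater than $T$. At least $N/4$ of the $\lceil N/2\rceil$ heaviest
bodies therefore have tide at most $T$. For $0<\eta'\le1$,
Proposition~\ref{prop:flat} gives
\[
 N/4\le T^{C_{\eta'}}\,m_{\lceil N/2\rceil}^{-1/3-\eta'} .
\]
Choose $\eta'$ with $3/(1+3\eta')\ge3-\eta$ and solve for the mass.
\end{proof}

\section{Complex eccentricity and degenerate configurations}\label{sec:complex}

We now allow $R$ to be singular. Write $h=h_1$, so that $\|R\|=h^2\ge1$ by
Lemma~\ref{lem:basic}. For complex $e$ with $|e|<1$ we have $\re q>0$. Hence
$M_e$ is holomorphic in the unit disk, and so is $\tau(e)$, defined with the
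principal square root. We find a harmonic majorant for $\log\spr M_e$ which is
almost attained at $e=0$.

\begin{lemma}\label{lem:majorant}
For $|e|<1$,
\[
 \log\spr M_e\le h\re\tau(e)+\log\frac8{|1-e^2|}.
\]
\end{lemma}
\begin{proof}
Put $w=q^{-1/2}$, so that $|\arg w|<\pi/4$. The periodic change of variables
$Z=(hy,\sqrt q\,y')$ gives
\[
 Z'=\left[w\begin{pmatrix}0&h\\R/h&0\end{pmatrix}
 +\begin{pmatrix}0&0\\0&q'/(2q)-2J\end{pmatrix}\right]Z .
\]
On the block of an eigenvalue $\lambda\in[-h^2,h^2]$ of $R$, the Hermitian
part of the first matrix has norm
\[
 \tfrac h2\bigl|w+\lambda h^{-2}\bar w\bigr|
 \le h\max\{\re w,|\im w|\}=h\re w .
\]
The inequality holds by convexity in $\lambda$. Since $J$ is skew-symmetric,
\[
 (\log|Z|)'\le h\re w+\tfrac12\max\{(\log|q|)',0\}.
\]
During one period, $q$ traverses the segment $[1-e,1+e]$ once in each
direction, and $|q|$ is convex on this segment. The integral of the last term
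is thus at most $\log(2/\min|q|)$. For $0\le x\le1$,
\[
 |1-e^2|\le2|1\pm e|\le2\bigl(|1\pm ex|+1-x\bigr)\le4|1\pm ex| .
\]
Hence $\min|q|\ge|1-e^2|/4$, and the lemma follows.
\end{proof}

At $e=0$ we use Kahan's triangular truncation argument \cite{Kah73}.

\begin{lemma}\label{lem:center}
One has $\log\spr M_0\ge2\pi h-C\log N$.
\end{lemma}
\begin{proof}
The eigenvalues of $M_0$ are the numbers $\exp(2\pi z)$, where
$\det(z^2+2zJ-R)=0$. These roots are symmetric under $z\mapsto-z$. With
$S=|R|^{1/2}$ and $\Sigma=\sgn R$, they are the eigenvalues of
\[
 G=\begin{pmatrix}0&S\\\Sigma S&-2J\end{pmatrix},\qquad\text{and}\qquad
 G^2=\begin{pmatrix}R&-2SJ\\-2J\Sigma S&R-4\end{pmatrix}.
\]
We have $\|G^2-(G^2)^*\|\le4h$, and the Hermitian part of $G^2$ has an
eigenvalue at least $h^2$.

In a unitary Schur basis write $G^2=\Delta+U$, with $\Delta$ diagonal and $U$
strictly upper triangular. Then $U$ is also the strictly upper triangular part
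of $G^2-(G^2)^*$. Repeated bisection of the index set writes $U$ as a sum of
$l=\lceil\log_22d\rceil$ matrices. Each consists of rectangular submatrices of
$G^2-(G^2)^*$ in disjoint rows and columns. Hence $\|U\|\le4hl$. Taking
Hermitian parts, we find a root $z$ with
\[
 (\re z)^2\ge\re(z^2)\ge h^2-4hl .
\]
Thus $|\re z|\ge h-4l$.
\end{proof}

\begin{proof}[Proof of Theorem~D]
The first assertion of (i) is Lemma~\ref{lem:majorant}. Since $\det M_e=1$,
the function $\log\spr M_e$ is finite and continuous in the unit disk. By
Vesentini's theorem \cite{Ves68}, the logarithm of the spectral radius of a
holomorphic matrix function is subharmonic. Therefore
\[
 V(e)=h\re\tau(e)+\log\frac8{|1-e^2|}-\log\spr M_e
\]
is continuous and superharmonic. The two lemmas give $V\ge0$ and
$V(0)\le C\log N$.

Let $E\subset[0,1-\delta]$ be the compact set in (i), and suppose $|E|>0$. We
have $V\ge T$ on $E$. The Green potential
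\[
 g(z)=\frac1{|E|}\int_E\log\Bigl|\frac{1-xz}{z-x}\Bigr|\,dx
\]
is continuous on the closed disk, harmonic off $E$, and zero on the unit
circle. It satisfies
\[
 g(0)\ge\log\frac1{1-\delta}\ge\delta,\qquad
 g\le\log2+\frac2{|E|}\int_0^{|E|/2}\log\frac1x\,dx\le\log\frac{11}{|E|}.
\]
The minimum principle on the complement of $E$ gives
$V\ge Tg/\log(11/|E|)$ throughout the disk. Evaluating at $0$, we obtain
$\log(11/|E|)\ge c\,\delta T/\log N$. This proves (i).

By \eqref{eq:tau}, every spectrally stable $e\le1-\delta$ belongs to $E$ when
$T=2\pi h$. It remains to bound $h$ from below. Proposition~\ref{prop:packing}
with $p=1$, together with $h\ge1$, gives $m_n\le Chn^{-5/4}\log N$ for every
$n$. The bodies with $n>1/(2m_1)$ carry at least half of the mass. Summing
over them yields
\[
 \tfrac12\le Ch\,m_1^{1/4}\log N .
\]
Substitution in (i) proves (ii).
\end{proof}

\end{document}
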